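\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\LL{{\mathbb L}}
\newcommand\df{\textbf}
\newcommand\sd{\mathbin{\triangle}}

\title{Counting Infinite Clusters in Constrained Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Holroyd and Li on absence of infinite
clusters and contours in constrained percolation on the square lattice, under
the original hypotheses. The clusters of any constrained configuration form the
edges of a tree, and the infinite clusters form a subtree. Counting the edges
of this subtree shows that a nonzero finite number of infinite clusters would
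have to be both odd and even.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

To show that a symmetric planar model does not percolate, one usually shows
that infinite clusters of two opposite kinds cannot coexist. Since the work of
Harris \cite{Har}, arguments of this type have mostly relied on positive
association; see \cite{GHZ} for a recent and very general one. Translation
invariance and finite energy are not enough. They give uniqueness of the
infinite cluster of each kind \cite{BK}, and they exclude coexistence in a
half-plane \cite{KK}, but they allow coexistence in the whole plane \cite{HM}.

Holroyd and Li \cite{HL} discovered that a hard local constraint can take the
place of positive association. They proved absence of infinite clusters and
contours for a general class of constrained models, and applied this to the
critical dimer model on the square-octagon lattice and to the critical XOR Ising
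model. Li \cite{Li} developed their method further on other planar lattices.

In this note we derive the non-percolation theorems of \cite{HL} from one
counting formula, which holds for every constrained configuration. No result of
\cite{HL} is assumed. The only outside input is the Burton--Keane uniqueness
theorem, and Theorem~\ref{t1} does not need even that. References to statements
in \cite{HL} follow the numbering of the arXiv version.

\subsection{Constrained Percolation}

Let $G$ be the nearest-neighbor lattice on $\ZZ^2$. The face with lower left
corner $(m,n)$ is \df{black} if $m+n$ is even, and \df{white} otherwise. Let
$\Omega$ be the set of $\omega\in\{0,1\}^{\ZZ^2}$ for which the states at the
corners of each black face, read clockwise from the lower left, form one of the
words
\[
0000,\quad 1111,\quad 0011,\quad 1100,\quad 0110,\quad 1001.
\]
Call an edge of $G$ \df{cut} if its endpoints have different states. The
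constraint then says that a black face has either no cut sides, or exactly two,
which are opposite. A \df{cluster} is a component of the graph obtained from
$G$ by deleting all cut edges. It is a $0$-cluster or a $1$-cluster according
to the state of its vertices.

The hypotheses of \cite{HL} on a probability measure $\mu$ on $\Omega$ are as
follows.
\begin{enumerate}[label=(A\arabic*)]
\item The translations by $(1,1)$ and $(1,-1)$ preserve $\mu$.
\item Events invariant under all translations in $2\ZZ\times2\ZZ$ have
probability $0$ or $1$.
\item The map $\omega\mapsto1-\omega$ preserves $\mu$.
\end{enumerate}

\subsection{Contours and Clusters}

Write $N$ for the number of infinite clusters.

\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{t1}
If $\mu$ satisfies \textup{(A1)--(A3)}, then $\mu(0<N<\infty)=0$.
\end{theorem}

A white face with lower left corner $(m,n)$ has \df{type} $1$ if $m$ is odd,
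and type $2$ if $m$ is even. The centers of the white faces of type $i$ are the
vertices of a square grid $\LL_i$ of mesh $2$. The grids $\LL_1$ and $\LL_2$
are dual to each other. An edge of $\LL_i$ passes through one black face and
crosses two opposite sides of it. The edge is \df{present} if these sides are
cut. Let $\phi_i$ be the set of present edges of $\LL_i$. The components of
$\phi_1$ and of $\phi_2$ are the \df{primal} and \df{dual contours},
respectively.

Every face of $G$ has an even number of cut sides, so $\phi_1$ belongs to the
set $\Phi_1$ of edge sets of $\LL_1$ with even degree at every vertex. Let
$\nu_1$ be the law of $\phi_1$. For $B\subseteq\Phi_1$ and a face $f$ of
$\LL_1$, let $B^f$ be the image of $B$ under the map that switches the four
sides of $f$ between present and absent. The last hypothesis is \df{finite
energy}.
\begin{enumerate}[label=(A\arabic*),start=4]
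\item If $\nu_1(B)>0$, then $\nu_1(B^f)>0$ for every face $f$ of $\LL_1$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{HL}}]\label{t2}
If $\mu$ satisfies \textup{(A1)--(A4)}, then almost surely all clusters, all
primal contours and all dual contours are finite.
\end{theorem}

Let $G_i=G\setminus\phi_i$ be the graph obtained from $G$ by deleting the edges
crossed by $\phi_i$, and let $N_i$ be its number of infinite components.

\begin{theorem}[{\cite[Theorem 1.3]{HL}}]\label{t3}
If $\mu$ satisfies \textup{(A1)--(A4)}, then $N_1=N_2=0$ almost surely.
\end{theorem}

All three theorems come from the following formula, in which infinite values
are allowed.

\begin{proposition}\label{count}
For every $\omega\in\Omega$,
\[
N=\max\{N_1+N_2-1,\;0\}.
\]
\end{proposition}

The closest earlier result is \cite[Lemma 3.9]{HL}. It states that, if every
infinite contour has at most two ends, then $N$ exceeds by one the number of
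infinite contours whose complement has two unbounded components, provided the
latter number is nonzero and finite. The idea of ending with a conflict of
parities is also due to Holroyd and Li. They reach their count through
interfaces of contours, a separation theorem of Basye \cite{Bas}, and a bound on
the number of ends from \cite{BLPS}. For Theorem~\ref{t2} they also prove
uniqueness of the infinite primal contour, by a surgery on contours, and for
Theorem~\ref{t3} they study nested contours. All of these steps become
unnecessary when one counts components of $G_1$ and $G_2$ in place of contours.

Proposition~\ref{count} is a version, for infinite components, of the
Mayer--Vietoris relation for a simply connected space covered by two sets; see
\cite{Sto} for classical relations of this kind. The use of parity around faces
as a substitute for plane topology is standard, and our Lemma~\ref{split} is
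close in spirit to the key lemma of Tim\'ar \cite{Tim}.

The applications to the critical dimer and XOR Ising models
\cite[Theorems 1.6 and 1.8]{HL} are obtained by checking (A1)--(A4), and we
have nothing to add to that verification. Nor do we treat the separate results
of \cite{HL} on measures without the symmetry (A3).

Section~\ref{s2} contains the combinatorics, including the proof of
Proposition~\ref{count}. Theorem~\ref{t1} is proved in Section~\ref{s3}, and
Theorems~\ref{t2} and~\ref{t3} in Section~\ref{s4}.

\section{The Tree of Clusters}\label{s2}

For a set $S$ of vertices of a square grid, let $\partial S$ be the set of
edges with exactly one endpoint in $S$. Note that
$\partial(S\sd S')=\partial S\sd\partial S'$, where $\sd$ denotes symmetric
difference. We recall a standard fact.

\begin{lemma}\label{parity}
A set $D$ of edges of a square grid has the form $\partial S$ if and only if
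every face has an even number of sides in $D$. In that case $S$ is unique up to
complementation, and if $D$ is finite then $S$ is finite or cofinite.
\end{lemma}

\begin{proof}
A walk around a face enters $S$ as often as it leaves, which gives necessity.
Conversely, each cycle is the sum modulo $2$ of the faces it encloses, so the
condition implies that every closed walk uses $D$ an even number of times. Fix
a vertex, and let $S$ be the set of vertices reached from it by a walk that
uses $D$ an odd number of times. Then $\partial S=D$. Uniqueness holds because
the grid is connected. If $D$ is finite, the exterior of a large box is
connected and contains no edge of $D$, so it lies in $S$ or is disjoint from
$S$.
\end{proof}

Fix $\omega\in\Omega$. Each edge of $G$ is a side of exactly one white face,
and we give the edge the type of that face. The edges of type $i$ are those
crossed by $\LL_i$, so
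\[
G_i\text{ is $G$ with the cut edges of type $i$ deleted.}
\]
In particular, every edge of $G$ belongs to $G_1$ or to $G_2$, and every
cluster lies in one component of $G_1$ and in one component of $G_2$. The
constraint has the following consequence:
\begin{equation}\label{key}
\text{all cut sides of any one face of $G$ have the same type.}
\end{equation}
For a white face this holds by definition. For a black face, the cut sides, if
any, are opposite, and so are crossed by the same edge of $\LL_1$ or $\LL_2$.

\begin{lemma}\label{split}
For each cluster $K$ there are sets $S_1,S_2\subseteq\ZZ^2$ such that
$S_1\sd S_2=K$ and $S_i$ is a union of components of $G_i$. If $K$ is finite,
they can be taken both finite or both cofinite.
\end{lemma}

\begin{proof}
All edges of $\partial K$ are cut. Let $D_i$ be the set of those of type $i$.
Each face has an even number of sides in $\partial K$, and by \eqref{key}
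either all or none of them are in $D_1$. Hence $D_1=\partial S_1$ for some
$S_1$, by Lemma~\ref{parity}. Put $S_2=S_1\sd K$, so that
$\partial S_2=D_1\sd\partial K=D_2$. No edge of $D_i$ belongs to $G_i$, so
$S_i$ is a union of components of $G_i$. If $K$ is finite then so is $D_1$.
In that case $S_1$ is finite or cofinite, and $S_2$ differs from it by a finite
set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Define a bipartite multigraph $T$ as follows. It has one vertex for each
component of $G_1$ and one for each component of $G_2$. It has one edge for
each cluster, joining the two components that contain that cluster. No vertex
of $T$ is isolated. If two clusters are joined by an edge of $G$, then that
edge lies in $G_1$ or $G_2$, so the clusters share an endpoint in $T$. Since
$G$ is connected, so is $T$.

Fix a cluster $K$, and take $S_1,S_2$ from Lemma~\ref{split}. For $i=1,2$,
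\df{mark} the components of $G_i$ that lie in $S_i$. Since $S_1\sd S_2=K$,
\begin{equation}\label{bridge}
\text{$K$ is the only edge of $T$ with exactly one marked endpoint.}
\end{equation}
Thus $K$ lies on no cycle. As $K$ was arbitrary, $T$ is a tree.

Suppose that $K$ is finite. If $S_1$ and $S_2$ are finite, then no infinite
component is marked. If they are cofinite, then every infinite component is
marked. In either case, \eqref{bridge} shows that $K$ is not on the path in $T$
between two infinite components. Such a path therefore uses only infinite
clusters.

Both endpoints of an infinite cluster are infinite components. It follows that
the $N_1+N_2$ infinite components and the $N$ infinite clusters form a subgraph
of $T$ that is either empty or connected. In the first case $N=N_1=N_2=0$. In
the second case the subgraph is a tree, so $N=N_1+N_2-1$.
\end{proof}

\section{Zero or Infinitely Many Infinite Clusters}\label{s3}

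\begin{proof}[Proof of Theorem~\ref{t1}]
By (A2), the numbers $N_1$, $N_2$ and the numbers of infinite $0$-clusters and
$1$-clusters are all almost surely constant. Translation by $(1,1)$ exchanges
the two types, so (A1) gives $N_1=N_2=n$ almost surely, for some
$n\in\{0,1,\dots,\infty\}$. By (A3) there are as many infinite $0$-clusters as
infinite $1$-clusters, so $N$ is even or infinite. If $0<n<\infty$, then
Proposition~\ref{count} gives $N=2n-1$, which is odd. Hence $n\in\{0,\infty\}$,
and by Proposition~\ref{count} again,
\begin{equation}\label{dich}
N=N_1=N_2=0\ \text{ a.s.}\qquad\text{or}\qquad N=N_1=N_2=\infty\ \text{ a.s.}
\end{equation}
This proves the theorem.
\end{proof}

\section{Absence of Infinite Clusters and Contours under Finite Energy}\label{s4}

To exclude the second case in \eqref{dich}, we use the classical uniqueness
theorem for unconstrained site percolation. For an event $A$ and a site $v$,
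let $A^v$ be the image of $A$ under the map that changes the state of $v$.

\begin{theorem}[Burton and Keane \cite{BK}]\label{bk}
Let $\lambda$ be a translation-invariant probability measure on
$\{0,1\}^{\ZZ^2}$, not necessarily ergodic. Suppose that $\lambda$ has finite
energy, that is, $\lambda(A)>0$ implies $\lambda(A^v)>0$ for all $A$ and $v$.
Then almost surely there is at most one infinite $0$-cluster and at most one
infinite $1$-cluster.
\end{theorem}

We apply this to a site configuration on $\LL_2$ that encodes $\phi_1$, as in
\cite[Sections 7 and 9]{HL}. For $\sigma\in\{0,1\}^{V(\LL_2)}$, let
$\pi(\sigma)$ be the set of edges of $\LL_1$ that separate two neighbors with
different states in $\sigma$. By Lemma~\ref{parity} applied to $\LL_2$, the map
$\pi$ is two-to-one onto $\Phi_1$.

\begin{lemma}\label{spin}
Let $\omega\in\Omega$ and $\pi(\sigma)=\phi_1$. Then $\sigma$ has exactly $N_1$
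infinite clusters. Moreover, if there is an infinite dual contour, then
$N_1\geq1$.
\end{lemma}

\begin{proof}
The white faces of type $2$ partition $\ZZ^2$ into blocks of four corners, one
block for each vertex of $\LL_2$. Each block is connected in $G_1$ by edges of
type $2$. The edges of type $1$ come in pairs, one pair for each edge $e$ of
$\LL_2$. This pair joins the blocks at the two endpoints of $e$, and is crossed
by the edge $e^*$ of $\LL_1$ dual to $e$. It lies in $G_1$ exactly when
$e^*\notin\phi_1$, that is, when $\sigma$ agrees at the endpoints of $e$. Thus
the components of $G_1$ are the clusters of $\sigma$, with each site replaced by
its block.

By \eqref{key}, the edges $e$ and $e^*$ cannot both be present. So $\sigma$ is
constant along each dual contour, and an infinite dual contour lies in an
infinite cluster of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t2} and~\ref{t3}]
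Sample $\omega$ from $\mu$, choose $\sigma$ uniformly from the two elements of
$\pi^{-1}(\phi_1)$, and let $\lambda$ be the law of $\sigma$. By (A1),
$\lambda$ is invariant under $2\ZZ\times2\ZZ$, which is the full translation
group of $\LL_2$. For every event $A$,
\[
\tfrac12\,\nu_1(\pi(A))\leq\lambda(A)\leq\nu_1(\pi(A)).
\]
Also $\pi(A^v)=\pi(A)^f$, where $f$ is the face of $\LL_1$ centered at $v$.
Hence (A4) implies that $\lambda$ has finite energy. By Theorem~\ref{bk} and
Lemma~\ref{spin}, $N_1\leq2$ almost surely.

We are therefore in the first case of \eqref{dich}: almost surely
$N=N_1=N_2=0$. By Lemma~\ref{spin}, there is almost surely no infinite dual
contour. Translation by $(1,1)$ preserves $\mu$ and exchanges primal and dual
contours, so there is almost surely no infinite primal contour either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} R.~E. Basye, \emph{Simply connected sets}, Trans. Amer. Math.
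Soc. \textbf{38} (1935), 341--356.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm,
\emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9}
(1999), 29--66.

\bibitem{BK} R.~M. Burton and M.~Keane, \emph{Density and uniqueness in
percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{GHZ} A.~Glazman, M.~Harel, and N.~Zelesko, \emph{Planar percolation
and the loop $O(n)$ model}, arXiv:2508.20917.

\bibitem{HM} O.~H\"aggstr\"om and P.~Mester, \emph{Some two-dimensional finite
energy percolation processes}, Electron. Commun. Probab. \textbf{14} (2009),
42--54.

\bibitem{Har} T.~E. Harris, \emph{A lower bound for the critical probability in
a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56}
(1960), 13--20.

\bibitem{HL} A.~E. Holroyd and Z.~Li, \emph{Constrained percolation in two
dimensions}, Ann. Inst. Henri Poincar\'e D \textbf{8} (2021), 323--375;
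arXiv:1510.03943.

\bibitem{KK} F.~R. Klausen and N.~Kravitz, \emph{Half-plane non-coexistence
without FKG}, arXiv:2602.12261.

\bibitem{Li} Z.~Li, \emph{Constrained percolation, Ising model and XOR Ising
model on planar lattices}, arXiv:1707.04183.

\bibitem{Sto} A.~H. Stone, \emph{Incidence relations in unicoherent spaces},
Trans. Amer. Math. Soc. \textbf{65} (1949), 427--447.

\bibitem{Tim} \'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory},
Proc. Amer. Math. Soc. \textbf{141} (2013), 475--480; arXiv:0711.1713.

\end{thebibliography}

\end{document}
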